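\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ww}{\omega}
\newcommand{\vv}{\omega^2}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title{Quaternary Hermitian LCD codes of dimension 4}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The largest minimum weight $d_4(n,k)$ of a quaternary Hermitian linear
complementary dual $[n,k]$ code is known for $k\le 3$.
We determine $d_4(n,4)$ for every length $n$ other than $30$ and $34$,
where two consecutive values remain possible.
A single formula holds apart from eleven exceptional lengths, the largest
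being $116$.
The upper bounds are derived from the geometry of the Hermitian surface in
$PG(3,4)$, and the matching codes are constructed explicitly.
\end{abstract}

\section{Introduction}

A linear code is called linear complementary dual (LCD) if its only common
vector with its dual is zero. The notion is due to Massey~\cite{Massey}.
For $q>2$, every code over $\FF_{q^2}$ is equivalent to a Hermitian LCD
code~\cite{CMTQP}, so the Hermitian condition restricts the parameters only
over $\FF_4$. Quaternary Hermitian LCD codes also supply
entanglement-assisted quantum codes with maximal entanglement~\cite{LLGF}.

Let $d_4(n,k)$ be the largest minimum weight of a quaternary Hermitian LCD
$[n,k]$ code. Lu, Li, Guo and Fu~\cite{LLGF} constructed codes of small
dimension for all lengths. For $d_4(n,2)$ see~\cite{AHS} and~\cite{LLGF}.
Araya, Harada and Saito~\cite{AHS} determined $d_4(n,3)$, and the optimal
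codes of dimension $3$ were classified in~\cite{AH}.
For dimension $4$ there are tables of values and bounds for $n\le30$
(see~\cite{I} and~\cite{LZYC}), but the general problem has remained open
(see the summary in~\cite[Section~4.2]{AHoS}).
The method of~\cite{AHS} reduces nonexistence to a computer classification
of $[4r,k,3r]$ codes, which for $k=4$ would involve lengths up to $468$.

In this paper, we determine $d_4(n,4)$ for all $n\ne30,34$
(Theorem~\ref{thm:main}). In particular, $d_4(n,4)=\beta(n)$ for
$n\ge117$, where
\begin{equation}\label{eq:beta}
\beta(n)=\left\lfloor\frac{64n-118}{85}\right\rfloor+
\begin{cases}
1&\text{if } n\equiv 31,39,60,68,72,76,80,81,84 \pmod{85},\\
0&\text{otherwise.}
\end{cases}
\end{equation}
We regard the weights of a code as a multiset in the dual space, a standard
device for optimal codes (see e.g.~\cite{BvE}). For an LCD code, this
multiset is given modulo $2$ by a nonsingular Hermitian surface, and we
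study its next binary digit. Apart from results quoted for $n\le25$ and
$n=51$, no computer calculation is involved.

Section~\ref{Sec:2} sets up the geometric language.
Section~\ref{Sec:3} contains the nonexistence results, and
Section~\ref{Sec:4} contains the constructions.
They are combined in Section~\ref{Sec:5}.
Seven exceptional lengths are treated in the Appendix.

\section{Preliminaries}\label{Sec:2}

\subsection{Definitions and notations}

Write $\FF_4=\{0,1,\ww,\vv\}$ and $\Tr(c)=c+c^2$. The conjugate transpose
of a matrix $A$ is $A^*$. Let $\cP$ be the set of the $85$ points of
$PG(3,4)$, represented by column vectors. Orthogonality refers to the form
$x^*y$. We identify points and subsets of $\cP$ with their indicator
functions. For $m:\cP\to\ZZ$ and $U\subset\cP$, put
\[
m(U)=\sum_{a\in U}m(a),\qquad \Gamma(m)=\sum_{a\in\cP}m(a)\,aa^*.
\]
The matrix $\Gamma(m)$ over $\FF_4$ does not depend on the representatives,
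and
\begin{equation}\label{eq:par}
x^*\Gamma(m)x\equiv m(\cP)-m(x^\perp)\pmod 2.
\end{equation}
Hence $\Gamma(m)=O$ if the right side is always even. This applies to a
line, a plane, an elliptic quadric and $\cP$.

We call $m$ an {\em $(n,d)$-system} if $m(\cP)=n$, $\Gamma(m)$ is
nonsingular, and $m(\pi)\le n-d$ for all planes $\pi$. Negative values are
allowed. A code with generator matrix $A$ is Hermitian LCD if and only if
$AA^*$ is nonsingular~\cite[Proposition~3.5]{GOS}. Thus, by counting
columns, the nonnegative $(n,d)$-systems correspond to the Hermitian LCD
$[n,4]$ codes with minimum weight at least $d$ and no zero coordinate.

\subsection{The Hermitian surface}

We recall some standard facts (see~\cite{H1} and~\cite{H2}).
Let $I$ be the set of the $45$ points with $x^*x=0$, and let $J$ be the set
of the other $40$ points. A line is a {\em tangent}, a {\em secant} or a
{\em generator} according as it has $1$, $3$ or $5$ points in $I$.
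There are $90$ tangents and $27$ generators, and no three generators form a
triangle. The lines $L$ and $L^\perp$ are of the same kind. They coincide
for a generator, and they share their point of $I$ for a tangent.
Two points of $I$ span a generator if they are orthogonal, and a secant
otherwise. Two points of $J$ span a secant if they are orthogonal, and a
tangent otherwise. A point of $J$ lies on nine tangents.

A point $v\in I$ lies on three generators and two tangents. These are the
lines of $v^\perp$ through $v$, and the other $16$ lines of $v^\perp$ are
secants.
For $z\in J$, the plane $z^\perp$ contains nine points of $I$ and twelve
secants, which form $AG(2,3)$, and nine tangents. Within $z^\perp$, a point
of $I$ lies on four secants and one tangent, and a point of $J$ lies on two
parallel secants and three tangents.

We also use that a subset of $AG(2,3)$ with no three collinear points has
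size at most $4$, and that a subset of $PG(2,4)$ with no four collinear
points has size at most $9$.

\subsection{The weights of a system}

When an arbitrary $(n,d)$-system $m$ is considered, we choose coordinates
so that $\Gamma(m)$ is the identity matrix. Put
\[
f(x)=n-d-m(x^\perp)\ge0,\qquad r(n,d)=64n-85d.
\]
By~\eqref{eq:par}, the set on which $f$ is odd is $J$ for even $d$ and $I$
for odd $d$. Counting incidences gives, for a line $L$ and a point $a$,
\begin{align}
f(L)&=4n-5d-4m(L^\perp),\label{eq:L}\\
f(a^\perp)&=16n-21d-16m(a),\label{eq:P}\\
f(J)&=28n-40d+4m(I).\label{eq:J}
\end{align}
In the same way, $f(\cP)=r(n,d)$ and
\begin{equation}\label{eq:sq}
\sum_x f(x)^2=85(n-d)^2-42n(n-d)+5n^2+16\sum_a m(a)^2.
\end{equation}

\begin{lem}\label{lem:punc}
Let $d'$ be the least odd integer with $d'\ge d$. Suppose that $n$ is odd
or $10d'>7n$. If a nonnegative $(n,d)$-system exists, then so does a
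nonnegative $(n-1,d-1)$-system.
\end{lem}
\begin{proof}
Taking the trace of $\Gamma(m)$ shows that $m(J)$ is even. Also
$f(J)\ge40(d'-d)$. In view of~\eqref{eq:J}, either assumption gives
$m(a)>0$ for some $a\in I$. The matrix $\Gamma(m-a)$ is its own inverse, so
$m-a$ is as required.
\end{proof}

\section{Nonexistence of some Hermitian LCD codes of dimension 4}
\label{Sec:3}

Let $m$ be an $(n,d)$-system. Put $g=\lfloor f/2\rfloor$, and let $G$ be
the set on which $g$ is odd. Reducing~\eqref{eq:L} modulo $4$, we obtain
two types.
\begin{itemize}
\item Type A, $d\equiv0,3\pmod4$: $|G\cap L|$ is odd exactly when $L$ is a
secant.
\item Type B, $d\equiv1,2\pmod4$: $|G\cap L|$ is even exactly when $L$ is a
secant.
\end{itemize}
In type A, let $T$ be the set of $v\in I$ such that
$G\cap v^\perp=L_v\setminus\{v\}$ for some line $L_v$ through $v$.
In type B, let $T$ be the set of $v\in I$ such that $G\cap v^\perp=\{v\}$.

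\begin{lem}\label{lem:plane}
Let $z\in J$ and $v\in I\setminus T$.
\begin{itemize}
\item[\rm(i)] In type A, $G\cap z^\perp$ meets $I$ and has at least four
points, and $G\cap v^\perp$ has at least six points.
\item[\rm(ii)] In type B, $G\cap z^\perp$ meets $J$. If it has at most five
points, then at least three of them are in $J$. If it has three points,
then they are pairwise orthogonal. The set $G\cap v^\perp$ has at least
five points, and if it has five, then no three are collinear.
\end{itemize}
\end{lem}
\begin{proof}
Suppose that $G\cap z^\perp$ has $i$ points in $I$ and $j$ points in $J$.
Summing over three parallel secants shows that $i$ is odd in type A and
even in type B. Summing over the nine tangents then shows that $j$ is odd.
In type A, all secants meet $G$, so $4i+2j\ge12$ and $i+j\ge4$.
In type B, all tangents meet $G$, so $i+3j\ge9$. If $(i,j)=(0,3)$, then no
tangent contains two of the points. This proves the assertions on $z$.

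In type A, summing over the lines of $v^\perp$ through $v$ shows that
$|G\cap v^\perp|$ is even. The $16$ secants of $v^\perp$ all meet $G$.
This needs four points other than $v$, and four points suffice only if no
two are on a secant, that is, only if they lie on one line through $v$.
In type B, the symmetric difference of $G\cap v^\perp$ and $\{v\}$ is
nonempty and meets every line of $v^\perp$ evenly. So it has at least six
points, with no three collinear in the case of equality.
\end{proof}

Consequently, $f(a^\perp)$ is at least the following number:
\begin{equation}\label{eq:min}
\begin{array}{c|cccc}
d\bmod4&0&1&2&3\\\hline
a\in J&20&15&18&17\\
a\in I&16&15&10&21
\end{array}
\end{equation}

\begin{lem}\label{lem:T}
\begin{itemize}
\item[\rm(i)] In type A, a generator has at most two points in $T$.
Moreover, $|T|\le18$ and $|G\cap I|\ge6$.
\item[\rm(ii)] In type B, a generator has at most one point in $T$.
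Moreover, $|T|\le9$ and $|G\cap I|\ge9$.
\end{itemize}
\end{lem}
\begin{proof}
Part (ii) follows from the definitions by counting over the $27$
generators. For (i), write vectors as $(x,y)\in\FF_4^2\times\FF_4^2$, so
that the form is $x^*y'+y^*x'$ and the given generator is $y=0$.
Let $y_1,\dots,y_5$ represent the points of $PG(1,4)$. They index the
planes through the generator. Let $G_i(x)\in\FF_2$ indicate whether
$(x,y_i)\in G$. For a $2\times2$ matrix $A$, the line $\{(Ay,y)\}$ is a
secant if and only if $A+A^*$ is nonsingular. Hence
\[
\sum_{i=1}^5G_i(Ay_i)=\det(A+A^*).
\]
Suppose that the generator has three points $v\in T$. None of the lines
$L_v$ is the generator, because $T\cap G=\emptyset$. So we may assume that
$G_i(x)=1+(y_i^*x+c_i)^3$ for $i=1,2,3$, with $c_i\in\FF_4$.
Express both sides as polynomials, of degree at most $3$ in each variable,
in the coordinates of $p=Ay_4$ and $q=Ay_5$. The right side is the sum of
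$\det A$, $(\det A)^2$ and a cubic form, so it contains the monomial
$p_1q_2$. No term on the left contains it, a contradiction.
It follows that $|T|\le2\cdot27/3$.

Finally, $G\cap I$ is nonempty by Lemma~\ref{lem:plane} and meets each
generator evenly. The generators through one of its points contain three
more, and the other generators through one of these contain two more.
\end{proof}

Set
\[
\cR=\{84,100,102,103,104,105,106,114,116\}\cup\{r\in\ZZ\mid r\ge118\}.
\]
Since $n\equiv4r(n,d)\pmod{85}$, the number $\beta(n)$ in~\eqref{eq:beta}
is the largest $d$ with $r(n,d)\in\cR$. In particular, $\beta$ is
nondecreasing and $\beta(n+85)=\beta(n)+64$.

\begin{thm}\label{thm:upper}
If an $(n,d)$-system exists, then $r(n,d)\in\cR$, and hence $d\le\beta(n)$.
\end{thm}
\begin{proof}
Adding to $m$ the complement of a plane, the complement of a line, or
$\pm\cP$ changes $(n,d)$ by $(64,48)$, $(80,60)$ or $\pm(85,64)$. This
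increases $r$ by $16$, $20$ or $0$. By adding $16$'s and $20$'s, every
integer outside $\cR$ can be brought to one of the values $r$ below. So it
suffices to exclude these pairs $(n,d)$, where $\sigma=16(n-1)-21d$.
\[
\begin{array}{c|ccccccccccc}
r&86&98&107&108&109&110&111&112&113&115&117\\\hline
n&4&52&3&7&11&15&19&23&27&35&43\\
d&2&38&1&4&7&10&13&16&19&25&31\\
\sigma&6&18&11&12&13&14&15&16&17&19&21
\end{array}
\]
By~\eqref{eq:P} and~\eqref{eq:min}, we have $m\le1$. Let $S$ be the set on
which $m=1$. Then $|S\cap U|\ge m(U)$ for all $U$, and $f(a^\perp)=\sigma$
for $a\in S$. The cases $r=86,107,108,109$ contradict~\eqref{eq:min} at
once.

\medskip\noindent{\em Case $r=110$.}
By~\eqref{eq:min}, $S\subset I$. For $v\in S$ we have $g(v^\perp)=3$, so
$v\in T$ by Lemma~\ref{lem:plane}. But $|S|\ge15>|T|$.

\medskip\noindent{\em Cases $r=112,113,117$.}
There is a point $v\in S\cap I$. This follows from~\eqref{eq:min} for
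$r=112$ and from~\eqref{eq:J} otherwise. For $r=113$, it
contradicts~\eqref{eq:min}. In the other two cases, $g(v^\perp)=4$ for all
$v\in S\cap I$, so $S\cap I\subset T$. Take a generator $L\ne L_v$ through
$v$. Then $g(L)=0$, and~\eqref{eq:L} gives $m(L)=3$, contrary to
Lemma~\ref{lem:T}.

\medskip\noindent{\em Case $r=115$.}
For $v\in S\cap I$ we have $g(v^\perp)=3$. Thus $S\cap I\subset T$ and
$m(I)\le9$. For $z\in S\cap J$ we have $g(z^\perp)=5$, so
$g(z^\perp\cap J)\ge3$. Summing over these $z$ gives
$12g(J)\ge3(35-m(I))$, while $g(J)=2m(I)-10$ by~\eqref{eq:J}.
Hence $m(I)=9$, $g(J)=8$ and $g(I)=35-8=27$.
Now $T=S\cap I$ meets every generator, so
\[
27=\sum_{v\in T}g(v^\perp)\ge g(T)+3g(I\setminus T).
\]
Therefore $g(v)=3$, $f(v)=7$ and $m(v^\perp)=3$ for $v\in T$.
Since $v$ is the only point of $T$ in $v^\perp$, this plane contains some
$z\in S\cap J$. Then $g(z^\perp)\ge g(v)+3=6$, a contradiction.

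\medskip\noindent{\em Cases $r=98,111$.}
For $r=111$, we have $S\cap I\subset T\subset G$ as above. For $r=98$, we
have $|S|>45$. So $S\cap J$ is nonempty. For every $z\in S\cap J$ we have
$g(z^\perp)=3$, so on $z^\perp$ the function $g$ is the indicator of three
pairwise orthogonal points of $J$.

Fix such a $z$, with points $y_1,y_2,y_3$. Let $L$ be one of the three
tangents of $z^\perp$ through $y_i$. By~\eqref{eq:L}, $m(L^\perp)=3$ for
$r=98$ and $m(L^\perp)=2$ for $r=111$. In the latter case, the point of $I$
on $L^\perp$ is not in $S$, because it is not in $G$. So $L^\perp$ contains
a point of $S\cap J$ other than $z$. We obtain a set $Z_i$ of three points
of $S\cap J$ which are orthogonal to $y_i$ but not to $z$. They are not
orthogonal to $y_j$ for $j\ne i$, since the only points of $J$ orthogonal
to $y_i$ and $y_j$ are $z$ and the remaining $y_k$.

Suppose that $z_1\in Z_1$ and $z_2\in Z_2$ are not orthogonal. Then
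$z_1^\perp\cap z_2^\perp$ is a tangent and contains some $y\in G$, with
$y\ne y_1,y_2$. As $y,y_i\in G\cap z_i^\perp$, the point $y\in J$ is
orthogonal to $y_1$ and $y_2$. So $y\in\{z,y_3\}$, which contradicts
$y\in z_1^\perp$. Thus points from different sets $Z_i$ are orthogonal.
Now $Z_3$ lies on the secant $z_1^\perp\cap z_2^\perp$, which has only two
points in $J$. This is a contradiction.
\end{proof}

For a few short lengths, nonnegativity is a further obstruction.

\begin{prop}\label{prop:spor}
There is no nonnegative $(n,d)$-system for
\[
(n,d)=(18,12),(31,22),(39,28),(47,34),(55,40),(68,50),(116,86).
\]
\end{prop}

The proof is given in the Appendix.

\section{Construction of Hermitian LCD codes of dimension 4}\label{Sec:4}

The aim of this section is to prove the following.

\begin{prop}\label{prop:con}
There is a nonnegative $(n,\beta(n))$-system for
\begin{align*}
n={}&26,29,33,35,38,42,46,50,54,60,63,67,72,76,81,84,87,\\
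&91,99,103,107,115,119,124,132,136,140,153,201.
\end{align*}
\end{prop}

Let $P_1,\dots,P_4$ be the coordinate points, and let $\pi_i$ be the plane
$x_i=0$. For distinct points $P,Q$, let $[P,Q]$ be the set of the other
three points of the line $PQ$. Put $E_{ij}=[P_i,P_j]$, and let
$R_{ij}\in E_{ij}$ be the point with $x_j=\ww x_i$.
If $m$ is supported on a line, then $\Gamma(m)$ has rank $2$ exactly when
$m$ has two or three odd values.

\subsection{Lengths 26, 33, 35, 91, 99 and 103}

Let $F$ be the set of the nine points with support $\{2,3,4\}$.
The plane $c^\perp$ contains the fraction $1,0,1/3,2/9$ of the points with
a given support $U$, according as $c$ has $0,1,2,3$ nonzero coordinates in
$U$. This gives the following table, whose last column is the maximum over
the planes other than $\pi_1,\dots,\pi_4$.
\[
\begin{array}{l|c|c|c}
&\cP&\pi_1,\dots,\pi_4&\text{others}\\\hline
A_1=E_{12}+E_{13}+E_{14}&9&0,6,6,6&3\\
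A_2=\sum_{i<j}E_{ij}&18&9,9,9,9&6\\
A_3=A_2-E_{34}+P_3+P_4&17&8,8,10,10&5\\
A_4=E_{12}+E_{13}+E_{24}-P_1-P_2&7&2,2,4,4&3\\
A_5=A_1+F-P_2-P_3-P_4&15&6,4,4,4&5
\end{array}
\]
Each $\Gamma(A_k)$ is the identity. Since $R_{ij}\in I$, the matrix
$\Gamma(A_k-R_{ij})$ is also nonsingular.

An elliptic quadric $\Omega$ has $17$ points and meets each plane in one or
five points. We place it so that $|\Omega\cap\pi_i|=1$ for all $i$.
Let $\Lambda=2\cP-\frac12\sum_c c^\perp$, where $c$ runs over the eight
binary vectors of odd weight. Every point lies on $0$, $2$ or $4$ of these
planes, so $\Lambda$ is integral and nonnegative. Its sum is $86$ on $\cP$,
$14$ on the eight planes (which include the $\pi_i$), and $22$ on the other
planes. In particular, $\Gamma(\Lambda)=O$. Hence
\begin{gather*}
\Omega+A_1,\quad \Omega+A_3-R_{12},\quad \Omega+A_2,\\
\cP+A_4-R_{12},\quad \cP+A_5-R_{23},\quad \Lambda+A_3
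\end{gather*}
are nonnegative systems with parameters $(26,18)$, $(33,23)$, $(35,24)$,
$(91,67)$, $(99,73)$ and $(103,76)$.

\subsection{Deleting points from simplex codes}

We follow the idea of Solomon and Stiffler~\cite{SS}. Say that
$u:\cP\to\ZZ$ has {\em cost} $(e,\delta)$ if $u(\cP)=e$ and
$u(\pi)\ge e-\delta$ for all planes $\pi$. If moreover $u\le s$ and
$\Gamma(u)$ is nonsingular, then $s\cP-u$ is a nonnegative
$(85s-e,64s-\delta)$-system. Costs add, a line has cost $(5,4)$, and a
plane has cost $(21,16)$. The following functions have nonsingular $\Gamma$
and the stated costs. For $u_4$ and $u_5$, use the values of $A_1$ above.
\[
\begin{array}{l|c}
u_0=R_{12}+R_{34}-P_1-P_2-P_3-P_4&(-2,0)\\
u_1=R_{12}-P_1-P_2+P_3+P_4&(1,2)\\
u_2=P_1+P_2+P_3+P_4&(4,4)\\
u_3=u_2+E_{12}+E_{13}+E_{23}&(13,11)\\
u_4=\pi_4+P_1P_4-A_1&(17,14)\\
u_5=\pi_2+\pi_3+\pi_4-A_1&(54,42)
\end{array}
\]
Let $\pi$ be the plane $x_1+x_2+x_3+x_4=0$. Let $\ell$ be the line through
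$(1,1,1,0)$ and $(0,1,\ww,1)$, which is disjoint from $u_3$. The set
$u_3+\ell$ has only four points in $\pi$, so there is a plane $\pi'$ such
that the line $\pi\cap\pi'$ misses it. The remaining choices are as
follows.
\[
\begin{array}{c|c|l||c|c|l}
(n,d)&s&u&(n,d)&s&u\\\hline
(60,44)&1&u_2+\pi&(115,85)&2&u_3+\pi+\pi'\\
(63,46)&1&u_1+\pi&(119,88)&2&u_2+\ell+\pi+\pi'\\
(67,49)&1&u_3+\ell&(124,92)&2&u_2+\pi+\pi'\\
(72,53)&1&u_3&(132,98)&2&u_4+\pi\\
(76,56)&1&u_2+\ell&(136,101)&2&u_3+\pi\\
(81,60)&1&u_2&(140,104)&2&u_2+\ell+\pi\\
(84,62)&1&u_1&(153,114)&2&u_4\\
(87,64)&1&u_0&(201,150)&3&u_5
\end{array}
\]

\subsection{Lengths 29, 42, 46, 50, 54 and 107}

Let $Q'_1,\dots,Q'_5$ be the points of $P_1P_2$. Let $Q_i=(0,0,q_i)$, where
$q_1,\dots,q_5$ are $(1,0),(0,1),(1,1),(1,\ww),(1,\vv)$. For an integer
vector or matrix, $|\cdot|$ denotes the sum of the entries.

Let $M$ be a $5\times5$ $(0,1)$-matrix with row sums $r_i$ and column sums
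$c_j$, and put
\[
m=\sum_i a_iQ'_i+\sum_{i,j}M_{ij}[Q'_i,Q_j].
\]
A plane contains $P_1P_2$, or contains $P_3P_4$, or meets these lines in
$Q'_i$ and $Q_j$. Accordingly, the sum of $m$ on it is
\[
|a|+3c_j,\qquad a_i+3r_i,\qquad\text{or}\qquad |M|+4M_{ij}+a_i-r_i-c_j.
\]
The matrix $\Gamma(m)$ is block diagonal, and it is nonsingular if each of
$(a_i+r_i)$ and $(c_j)$ has two or three odd entries. We obtain the
following systems.
\[
\begin{array}{c|c|c}
(n,d)&\text{rows of }M&a\\\hline
(42,30)&11011,\ 10111,\ 11100,\ 11100,\ 00000&00000\\
(46,33)&11101,\ 11011,\ 11110,\ 10110,\ 00000&00100\\
(50,36)&11101,\ 11011,\ 11110,\ 11110,\ 00000&00110\\
(54,39)&01111,\ 10111,\ 11011,\ 11100,\ 11100&00000
\end{array}
\]

Next, for $Y\subset\FF_4^2\setminus\{0\}$, put
\[
m=\{(t,t^{-1},y)\mid t\ne0,\ y\in Y\}
+\sum_i\bigl(a_iQ_i+p_i[P_1,Q_i]+p_i[P_2,Q_i]\bigr).
\]
Let $b_i=|Y\cap\FF_4q_i|$, and let $b'_i$ be the largest number of points of
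$Y$ in another coset of $\FF_4q_i$. On a plane through $P_3P_4$, the sum of
$m$ is $|a|+|Y|$ or $|a|+3|p|$. On a plane meeting $P_3P_4$ only in $Q_i$,
it is at most
\[
a_i+6p_i+3b_i,\quad a_i+2p_i+|p|+|Y|-b_i,\quad\text{or}\quad
a_i+2(|p|-p_i)+b_i+2b'_i,
\]
according as the plane contains both, one or none of $P_1,P_2$.
Again $\Gamma(m)$ is block diagonal. It is nonsingular if $|p|+|Y|$ is odd
and $(a_i+b_i)$ has two or three odd entries.

Take $Y=\{(1,1),(1,\ww),(1,\vv),(\ww,1),(\vv,1)\}$, so that
$b=(0,0,1,2,2)$ and $b'=(3,3,2,1,1)$. With $p=(1,1,0,0,0)$ and
$a=(0,0,0,1,1)$, we obtain a nonnegative $(29,20)$-system.
Take instead $Y=\{(1,0),(\ww,0)\}$, so that $b=(2,0,0,0,0)$ and
$b'=(0,1,1,1,1)$. With $p=(0,0,1,1,1)$ and $a=(-1,-1,0,0,0)$, we obtain a
$(22,15)$-system $m$, and $m+\cP$ is a nonnegative $(107,79)$-system.

\subsection{Length 38}

Put $z_1=(1,\ww,0,0)$, $z_2=(1,\ww,1,\ww)$, $z_3=(1,\vv,\ww,0)$ and
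$z_4=(1,\vv,\vv,\vv)$. Let $m$ be the union of
\begin{align*}
U_1&=\{(1,a,b,c)\mid a\in\FF_2,\ \Tr(c+ab)=1\},&
U_2&=\{(0,1,a,c)\mid a\in\FF_2\},\\
U_3&=\{(0,0,1,\ww),(0,0,1,\vv)\},&
U_4&=\textstyle\bigcup_i[z_i,P_4],
\end{align*}
which have $16$, $8$, $2$ and $12$ points. The set $U_1$ consists of two
affine $\FF_2$-spaces of dimension $3$, so $\Gamma(U_1)=O$. It follows that
$\Gamma(m)=\Gamma(U_3+\sum z_i)$. The first two rows of this Hermitian
matrix are $(0,0,0,1)$ and $(0,0,1,*)$, so it is nonsingular.

Consider a plane $x_4=\lambda x_1+\mu x_2+\nu x_3$. If $\nu\notin\FF_2$, it
contains at most $4+2+1+4=11$ points of $m$. If $\nu\in\FF_2$, it contains
$8+4\Tr(\lambda+\nu\mu)-k$ points, where $k$ of the $z_i$ lie on it.
It contains $z_1$ or $z_2$ when $\Tr(\ww^{2-\nu}(\lambda+\ww\mu))=0$, and
$z_3$ or $z_4$ when $\Tr(\ww^{1+\nu}(\lambda+\vv\mu))=0$. These two traces
add up to $\Tr(\lambda+\nu\mu)$, so the count is again at most $11$.

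The planes through $P_3P_4$ contain $8$ or $10$ points. A plane
$x_3=\lambda x_1+\mu x_2$ contains at most $4+4+0+3$ points if
$\mu\in\FF_2$, and at most $4+0+0+6$ otherwise. Thus $m$ is a
$(38,27)$-system, and Proposition~\ref{prop:con} is proved.

\section{Determination of $d_4(n,4)$}\label{Sec:5}

Set $\cE=\{6,14,18,22,31,39,47,51,55,68,116\}$.

\begin{thm}\label{thm:main}
Suppose that $n\ge4$ and $n\ne30,34$. Then
\[
d_4(n,4)=
\begin{cases}
\beta(n)-1&\text{if } n\in\cE,\\
\beta(n)&\text{otherwise,}
\end{cases}
\]
where $\beta(n)$ is given by~\eqref{eq:beta}.
In addition, $d_4(30,4)\in\{20,21\}$ and $d_4(34,4)\in\{23,24\}$.
\end{thm}
\begin{proof}
We quote two results. First, there is no quaternary $[51,4,37]$
code~\cite{LMH}. Second, by~\cite[Table~3]{LZYC}, for $n=5,6,\dots,25$ the
number $d_4(n,4)$ is at least
\[
2,2,3,4,5,6,6,7,8,8,9,10,11,11,12,13,14,14,15,16,17,
\]
respectively, and equality holds for $n=6,14,22$.

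Deleting the zero coordinates of a Hermitian LCD $[n,4,d]$ code gives a
nonnegative $(n',d)$-system with $n'\le n$. By Theorem~\ref{thm:upper},
$d\le\beta(n')\le\beta(n)$. For $n\in\cE$ we have $\beta(n-1)<\beta(n)$, so
$d=\beta(n)$ would force $n'=n$. This is excluded by
Proposition~\ref{prop:spor} and the quoted results. The upper bounds
follow.

The lower bound is trivial for $n=4$ and is quoted above for
$5\le n\le25$. Apply Lemma~\ref{lem:punc} repeatedly to the systems in
Proposition~\ref{prop:con}. This gives the stated value for $n=26,35$ and
for all $n$ in the intervals
\begin{gather*}
[28,29],\ [31,33],\ [36,38],\ [40,42],\ [44,46],\ [48,50],\ [52,54],\
[56,60],\\
[62,63],\ [65,67],\ [69,72],\ [74,76],\ [78,81],\ [83,84],\ [86,87].
\end{gather*}
For the other $n\le88$, and for $n=116$, append a zero coordinate to the
code of length $n-1$. Now let $n\ge89$ and $n\ne116$. If
$n-85\in\cE\cup\{30,34\}$, then $n$ is covered by
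Proposition~\ref{prop:con}. Otherwise, juxtapose the $[85,4,64]$ simplex
code with the code of length $n-85$, and use induction.
\end{proof}

\begin{rem}
Write $-d\equiv\delta_0+4\delta_1+16\delta_2\pmod{64}$ with
$0\le\delta_i\le3$. At the Griesmer length $n$, we have
$r(n,d)=21\delta_0+20\delta_1+16\delta_2$. Hence, for $d\ge87$, a Hermitian
LCD $[n,4,d]$ code meeting the Griesmer bound exists if and only if
$d\equiv1,2,5\pmod{16}$ or $d\equiv3,6,9,22\pmod{64}$.
\end{rem}

\begin{rem}
By~\cite{LLGF}, Theorem~\ref{thm:main} yields a maximal entanglement
$[[n,4,\beta(n);n-4]]$ quantum code for every $n\ge117$.
We leave open whether Hermitian LCD $[30,4,21]$ and $[34,4,24]$ codes
exist.
\end{rem}

\section*{Appendix}

Here we prove Proposition~\ref{prop:spor}. Subtracting $\cP$ from a
nonnegative $(116,86)$-system gives a $(31,22)$-system with $m\ge-1$. So
for $(31,22)$ we assume only $m\ge-1$, and $\kappa$ denotes the number of
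points with $m=-1$. In the other five cases, $m\ge0$.

In all cases $d$ is even, and $m\le1$ by~\eqref{eq:P} and~\eqref{eq:min}.
Let $S$ be the set on which $m=1$, let $K_x=S\cap x^\perp$, and let
$h=\lfloor f/4\rfloor$. An {\em $i$-point} is a point with $f=i$, and $n_i$
is the number of $i$-points. Put $\gamma=2h(f-2h-2)$. Then $\gamma=0$ for
$f\le4$, and
\[
\gamma=2,4,6,8,12,16,20,24,30,36,42\quad\text{for } f=5,6,\dots,15.
\]
The difference $4\gamma-f(f-4)$ is $3$ on $J$, $4$ on $G\cap I$, and $0$
elsewhere. So~\eqref{eq:sq} gives
\begin{equation}\label{eq:gamma}
\gamma(\cP)=c+|G\cap I|,
\end{equation}
with $c$ as in the table below. In the table, $a\in S$. The values
$g(a^\perp)$ come from~\eqref{eq:P}. The values $h(a^\perp)$ come from
Lemma~\ref{lem:plane}, since $g(a^\perp)=|G\cap a^\perp|+2h(a^\perp)$.
\[
\begin{array}{c|c|c|cc|cc|c}
&&&\multicolumn{2}{c|}{g(a^\perp)}&\multicolumn{2}{c|}{h(a^\perp)}&\\
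(n,d)&\text{type}&\lambda=4n-5d&a\in J&a\in I&a\notin T&a\in T&c\\\hline
(18,12)&A&12&4&6&0&1&6\\
(39,28)&A&16&4&6&0&1&38\\
(55,40)&A&20&6&8&\le1&2&30\\
(68,50)&B&22&5&7&\le1&3&13\\
(47,34)&B&18&5&7&\le1&3&37\\
(31,22)&B&14&3&5&0&2&33+8\kappa
\end{array}
\]
We use Lemma~\ref{lem:T} and the following observations freely.
\begin{itemize}
\item[(a)] Suppose that $m\ge0$. Then $|K_x|=n-d-f(x)$. By~\eqref{eq:L},
every line has $f(L)\le\lambda$, a line in $a^\perp$ with $a\in S$ has
$f(L)\le\lambda-4$, and $K_x$ has at most $(\lambda-f(x))/4$ collinear
points.
\item[(b)] $\sum_xh(x)|K_x|=\sum_{a\in S}h(a^\perp)$.
\item[(c)] In type B, suppose that $K_x\subset T$. Then $|K_x|\le3$ if
$x\in I$, and $K_x\subset\{x\}$ if $x\in G$.
\end{itemize}

\noindent{\bf Case $(18,12)$.}
Here $2n_5+4n_6=6+|G\cap I|\ge12$. A line through two $6$-points has $f=0$
elsewhere, so it is a generator. Hence $n_6\le2$ and $n_5>0$.
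Each $5$-point lies in $v^\perp$ for one $v\in S\cap T$, and these $n_5$
points $v$ are distinct. Each $L_v$ is a generator, since $f(L_v)\le8$.

Fix one such $v$. At most two of the others, $v'$, are orthogonal to it.
For the remaining ones, the secant $v^\perp\cap v'^\perp$ meets $G$, so
$L_{v'}$ meets $L_v\setminus\{v\}$. The eight other generators meeting
$L_v\setminus\{v\}$ are disjoint outside $L_v$. Each has a further point of
$G$, and at least $n_5-3$ of them have three. Thus $|G\cap I|\ge2n_5+6$,
which gives $n_6\ge3$, a contradiction.

\medskip\noindent{\bf Case $(39,28)$.}
We have $n_{11}\le1$. If $4\le f(x)\le10$, then $K_x$ is a nonempty subset
of $T$ and $f(x)\le7$. A $7$-point lies in $G\cap J$, so it would give a
tangent $L_v$ with $f(L_v)=16$, contrary to (a). By (b),
$6n_5+5n_6\le18$. Hence $\gamma(\cP)<20+15<c$, a contradiction.

\medskip\noindent{\bf Case $(55,40)$.}
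There is no $5$-point, since $K_x$ would have ten points with no four
collinear. If $f(x)=15$, then the nine points outside $S\cup x^\perp$ meet
all planes of $AG(3,4)$. This is impossible, as such a set has at least ten
points~\cite{BS}. If $8\le f(x)\le14$, then $\emptyset\ne K_x\subset T$ and
$f(x)\le11$. For $f(x)=8$, the three generators through $x$ contain seven
points of $T$. For $f(x)=9$, there are six points of $AG(2,3)$ with no
three collinear. For $f(x)=10$, five distinct generators $L_v$ pass through
$x$. For $f(x)=11$, we have $f(L_v)=20$ for $v\in K_x$. All of these are
impossible. Therefore $4n_6+6n_7\ge36$. By (b), $9n_6\le55+18$, so
$n_7>0$.

Let $x$ be any $7$-point, and let $y$ be another point with $f(y)\ge6$.
If both lay in $v^\perp$ with $v\in S$, then $v\in T$, and $L_v=xy$ would
be a tangent with $f(L_v)=20$, contrary to (a). So $(xy)^\perp$ misses
$K_x$. The set $K_x$ has eight points with no four collinear. Suppose that
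$\tau_j$ lines of $x^\perp$ meet it in $j$ points. The standard counts give
$\tau_0+\tau_3=\frac12\sum(j-1)(j-2)\tau_j=9$. Each point of $K_x$ lies on
at least two of the lines counted by $\tau_3$, so $\tau_3\ge6$ and
$\tau_0\le3$.

Apart from $x$, each line $xy$ contributes at most $10$ to $\gamma(\cP)$,
with equality only if its values are $7,7,6,0,0$. Since
$\gamma(\cP)\ge36$, there are three such lines and equality holds for each.
So $n_7=4$ and $n_6=3$, and any two $7$-points span a secant containing a
$6$-point. Thus the $7$-points are pairwise orthogonal, hence independent.
Their six lines give $n_6\ge6$, a contradiction.

\medskip\noindent{\bf Case $(68,50)$.}
Only $17$ points are outside $S$, so $|K_x|\ge4$ for all $x$. By (a), there
are no $7$- or $8$-points. If $f(x)\ge9$, then $K_x\subset T$, and (c)
gives $f(x)\in\{9,13\}$. For $f(x)=13$, there are five points of $AG(2,3)$
with no three collinear. For $f(x)=9$, the set $K_x=I\cap x^\perp$ meets
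every plane, so the planes $v^\perp$ with $v\in K_x$ cover $\cP$. Then
$G\subset I$, contrary to Lemma~\ref{lem:plane}. Therefore
$2n_5+4n_6\ge22$.

If $x$ is a $6$-point, then $K_x\subset I$ by Lemma~\ref{lem:plane}~(ii).
So the eight points of $J\cap x^\perp$ are outside $S$. Two such sets share
at most two points, so $n_6\le2$. Then $n_5\ge7$, whereas
$13n_5\le68+18$ by (b). This is a contradiction.

\medskip\noindent{\bf Case $(47,34)$.}
By (c), there are no $8$-, $10$- or $11$-points. By (b),
\begin{equation}\label{eq:47}
9n_4+8n_5+7n_6+6n_7+8n_9+3n_{12}\le47+18=65.
\end{equation}
Let $x$ be a point where $f$ is largest. We show that $\gamma(\cP)<46$,
which contradicts~\eqref{eq:gamma}.
\begin{itemize}
\item Suppose that $f(x)\le6$. Then $\gamma(\cP)\le\frac47\cdot65$.
\item Suppose that $f(x)=7$. Then $K_x$ is a hyperoval, so $f(L)=10$ for
$15$ lines through $x$ and $f(L)=18$ for the other six. Hence
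$\gamma(\cP)\le6+6\cdot6$.
\item Suppose that $f(x)=9$. The sets $K_y\subset T$ for the $9$-points $y$
are disjoint, so $n_9\le2$. For each of the four $v\in K_x$, the plane
$v^\perp$ has one point $y_v$ with $h=1$. We have $y_v\ne v$, as otherwise
the tangent $xv$ has $f(xv)=18$. So $f(y_v)\in\{4,5\}$. The $y_v$ are
distinct, since $f(v^\perp\cap v'^\perp)\le10$. By~\eqref{eq:47}, at most
$6-2n_9$ further points have $4\le f\le7$. Hence
$\gamma(\cP)\le12n_9+8+6(6-2n_9)=44$.
\item Suppose that $f(x)=12$. All other points have $f\le6$. The $6$-points
lie on distinct generators through $x$ which miss $K_x$. As $K_x$ is one
point of $T$, we have $n_6\le2$. By~\eqref{eq:47},
$\gamma(\cP)\le24+20$.
\item Suppose that $f(x)=13$. All other points have $f\le5$. Each $5$-point
spans a secant with $x$, so it lies in $x^\perp$. Since $g(x^\perp)\le13$,
we have $n_5\le6$ and $\gamma(\cP)\le42$.
\end{itemize}

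\noindent{\bf Case $(31,22)$.}
Here $\gamma(\cP)\ge42+8\kappa$. If $f(x)\ge16$, then subtracting the
complement of $x^\perp$ gives a system with $r=98$, contrary to
Theorem~\ref{thm:upper}. So $f\le15$. Let $X$ be the set on which $h>0$.
For $x\in X$, we have $K_x\subset T$ and $|K_x|\ge9-f(x)$. By (c), there
are no $6$- or $7$-points.

We claim that $X$ lies in a plane. Suppose that $x_1,\dots,x_4\in X$ are
independent. The set $W=S\setminus T$ has at least $22$ points and misses
the planes $x_i^\perp$. Each $a\in W$ lies on exactly two lines $\ell$ which
meet these planes in four distinct points, and then $\ell\cap W=\{a\}$.
On $a^\perp$ we have $h=0$, and no three points of $G$ are collinear by
Lemma~\ref{lem:plane}. So $f(\ell^\perp)\le6$ and $m(\ell)\ge2$. Hence
$\ell$ contains some $v\in T$, and $G\cap\ell^\perp\subset\{v\}$.
If $\ell$ were a tangent, then $a\in J$ and $v\in G\cap I\cap a^\perp$,
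contrary to Lemma~\ref{lem:plane}. So $f(\ell^\perp)=2$ and $m(\ell)=3$,
and $\ell$ contains two points of $T$. We have found at least $44$ such
lines, whereas $\binom92=36$. This proves the claim.

Let $X\subset p^\perp$. Put $\varepsilon=1$ if $m(p)=-1$, and
$\varepsilon=0$ otherwise. By~\eqref{eq:P} and Lemma~\ref{lem:plane},
\begin{equation}\label{eq:h}
h(\cP)\le6+2\varepsilon,
\end{equation}
unless $\varepsilon=1$, $p\in T$ and $h(\cP)=10$. In that case,
$|G|=g(\cP)-20=17$ and $|G\cap J|\le8$. All $90$ tangents meet $G$, so
$2|G\cap I|+9|G\cap J|\ge90$. This forces $|G\cap J|=8$, with no two of
these points on a tangent. But $J$ has no eight pairwise orthogonal points.
So~\eqref{eq:h} holds.

Let $f_1,\dots,f_b$ be the values of $f$ at the points with $h\ge2$, so that
$b\le4$. Put $\Sigma=\sum(f_i-9)$. At these points
$\gamma\le4(f-9)+6h$, and at the others $\gamma\le2h$.
If $b\le2$, then $f_i-9\le\kappa$, $h\le3$ and~\eqref{eq:h} give
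$\gamma(\cP)\le8\kappa+40$.

Suppose that $b\ge3$. For a line $L\subset p^\perp$, let $\kappa_L$ be the
number of points of $L^\perp\setminus\{p\}$ with $m=-1$. Then
$\sum_L\kappa_L=\kappa-\varepsilon$ and $f(L)\le18+4\kappa_L\le34$.
If $L$ contains $k\ge2$ of the $b$ points, with values adding up to
$t\le34$, then
\[
4\kappa_L\ge t-18\ge(k-1)(t-9k).
\]
The right side is the sum of $f_i+f_j-18$ over the pairs on $L$. Summing
over $L$ gives $4(\kappa-\varepsilon)\ge(b-1)\Sigma$, so
$\Sigma\le2(\kappa-\varepsilon)$. Therefore
\[
\gamma(\cP)\le8(\kappa-\varepsilon)+6(6+2\varepsilon)\le8\kappa+40.
\]
Both cases contradict $\gamma(\cP)\ge42+8\kappa$, and
Proposition~\ref{prop:spor} is proved.

\end{document}
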